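\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ai}{\mathrm{A}_\infty}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ps}{\mathrm{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}

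\title{Universal resolutions along finite local homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Cameron, Letz and Pollitz transferred free resolutions along strictly Koszul homomorphisms using a minimal Koszul dual coalgebra, and asked whether every surjective Koszul homomorphism is strictly Koszul. We show that the answer is no, and that a minimal coalgebra need not exist at all. Nevertheless, we construct universal resolutions of the same shape along every finite local homomorphism with trivial residue field extension. They are explicit subcomplexes of the bar resolution, and for surjective maps we determine exactly when they are minimal. We also prove that the minimal resolution of a Gorenstein quotient carries a cyclic $\ai$-structure in every characteristic and codimension. It follows that minimal Cohen presentations of almost Golod Gorenstein rings, including all compressed Gorenstein rings of socle degree other than three, are strictly Koszul.
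\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Free resolutions over a singular local ring are usually infinite. One of the few ways to describe them for all modules at once is to begin over a ring where resolutions are finite, and to transfer them along a homomorphism. The purpose of this paper is to carry out such a transfer, as economically as Koszul duality would predict, without any Koszul hypothesis.

Let $\phi\colon Q\to R$ be a finite homomorphism of commutative noetherian local rings with common residue field $k$, and let $F=R\otimes^{\mathsf L}_Qk$ be its derived fiber. Briggs, Cameron, Letz and Pollitz \cite{BCLP25} call $\phi$ \emph{Koszul} when $F$ is formal with Koszul homology algebra. Their main theorem requires more, namely that $\phi$ be \emph{strictly Koszul} (see \ref{c:koszul}). It then provides a graded free $Q$-module $C$ such that the minimal $Q$-free resolution $G$ of any finitely generated $R$-module gives rise to an $R$-free resolution $R\otimes C\otimes G$, which is minimal for inert modules when $\phi$ is small. Our first result removes both the strictness and the Koszul assumptions.

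\begin{introthm}\label{A}
Let $\phi\colon Q\to R$ be any finite local homomorphism with common residue field $k$. There is a graded free $Q$-module $C$, with $\sum_i\rank_Q(C_i)t^i=\ps^F_k(t)$, and an embedding of $R\otimes C$ in the bar construction, such that:
\begin{enumerate}
\item For every finitely generated $R$-module $M$, with minimal $Q$-free resolution $G$, the module $R\otimes C\otimes G$ is a subcomplex of the bar resolution, and is itself an $R$-free resolution of $M$. When $\pd_QR$ and $\pd_QM$ are finite, it is obtained by explicit formulas from finitely many structure constants.
\item If $\phi$ is surjective and $M\ne0$, this resolution is minimal if and only if $\phi$ is small and $M$ is inert. For small $\phi$ it is minimal for $M=k$, and $\sum_i\rank_Q(C_i)t^i=\ps^R_k(t)/\ps^Q_k(t)$.
\item If $\phi$ is Koszul, then $C\otimes k$ is the Priddy coalgebra of $\Tor^Q(R,k)$. If $\phi$ is strictly Koszul, the construction recovers the resolution of \cite{BCLP25}.
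\end{enumerate}
\end{introthm}

The three parts are Theorem~\ref{t:main} with \ref{c:finite}, Theorem~\ref{t:minimal}, and Theorem~\ref{t:koszul}. The construction is short. Inside the bar construction we take the span $L$ of the words that are not leading words of boundaries modulo the maximal ideal, and we set
\[
R\otimes C=\{\,p\in L \mid \partial p\in L\,\}\,.
\]
This is in general only a one-sided coideal, but that suffices for the differential to restrict. The words spanning $L$ are listed one degree at a time by linear algebra over $k$, and by a closed rule when $\phi$ is Koszul and $\Tor^Q(R,k)$ has a quadratic Gr\"obner basis (Proposition~\ref{p:pbw}). In this respect the description is weaker than in the strict case, where $C$ is dual to a finitely presented curved dg algebra. Theorem~\ref{C} shows that this last feature cannot be kept.

Universal resolutions were found by Shamash \cite{Sha69} and Eisenbud \cite{Eis80} for complete intersections, and by Priddy \cite{Pri70} for Koszul algebras. The bar resolutions of Iyengar \cite{Iye97} and Burke \cite{Bur15} exist in general, but are too large outside the Golod case. The construction in \cite{BCLP25} unifies these. Recently Kalir, Pollicove and Watson \cite{KPW} placed it within a theory of higher homotopies, which takes as input a curved dg coalgebra with an acyclic twisting morphism. The numerical consequence $\ps^R_M\preccurlyeq\ps^Q_M\ps^F_k$ of Theorem~\ref{A} is known from a spectral sequence of Avramov \cite{Avr81}. Cancelling contractible summands of a bar complex is also a familiar technique, from Anick's resolution \cite{Ani86} and algebraic Morse theory \cite{Sko06,JW09}. The point here is that a single cancellation, independent of $M$, leaves a subcomplex with the original differential.

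\begin{center}$*$\end{center}

The main theorem of \cite{BCLP25} also lists four classes of strictly Koszul maps. The last consists of the presentations of compressed artinian Gorenstein rings of socle degree not three, assuming characteristic zero and odd embedding dimension. These two assumptions come from the construction of cyclic $\ai$-structures, and we remove both.

\begin{introthm}\label{B}
If $Q\to R$ is any surjective Gorenstein homomorphism of local rings, then the minimal $Q$-free resolution of $R$ admits a strictly unital cyclic $\ai$-structure. Consequently, in every characteristic (including mixed characteristic) and every codimension, minimal Cohen presentations of the following rings are strictly Koszul:
\begin{enumerate}
\item[(a)] almost Golod Gorenstein rings;
\item[(b)] compressed artinian Gorenstein rings of socle degree not $3$.
\end{enumerate}
\end{introthm}

This is proved in Section~\ref{s:cyclic}. It is reported in \cite[Section~5]{BCLP25} that work of Berglund removes the parity assumption, so the main novelty is in positive and mixed characteristic. We use a noncommutative Darboux argument, of a kind known in characteristic zero from \cite{Sta83,KS09,VdB15}. Divided powers take the place of averaging over cyclic groups.

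\begin{center}$*$\end{center}

Finally, it is asked in \cite[Section~7]{BCLP25} whether every surjective Koszul homomorphism is strictly Koszul. A positive answer would have given the surjective Koszul case of Theorem~\ref{A}. In Section~\ref{s:examples} we give a negative one.

\begin{introthm}\label{C}
Let $k$ be a field, let $c\geqslant3$, and set
\[
Q=k[\![x_1,\dots,x_c]\!]\quad\text{and}\quad R=Q/\big((x_1^2,\dots,x_{c-1}^2)+(x_1,\dots,x_c)^c\big)\,.
\]
\begin{enumerate}
\item The map $Q\to R$ is Koszul, but it is not strictly Koszul.
\item If $c\geqslant4$, there is no connected curved dg coalgebra $C$, free over $Q$, with $\sum_i\rank_Q(C_i)t^i=\ps^R_k(t)/\ps^Q_k(t)$ and with a quasi-isomorphism of dg algebras $\Omega C\to R$ from its cobar construction.
\end{enumerate}
\end{introthm}

Both bounds on the codepth $c$ are sharp; see Remark~\ref{r:sharp}.

\section{Background on $\ai$-structures and bar resolutions}

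In this section we fix notation and recall what we need from \cite{BCLP25}, whose conventions on $\ai$-algebras we follow. Throughout, $\phi\colon(Q,\fm)\to(R,\fn)$ is a finite local homomorphism with common residue field $k$. Unadorned tensor products are over $Q$, and $\sT(-)$ denotes the tensor algebra or coalgebra. We write $kN$ for $k\otimes_QN$ or $k\otimes_RN$, according as $N$ is given as a module over $Q$ or over $R$.

\begin{chunk}\label{c:ai}
Let $\epsilon\colon A\to R$ be the minimal $Q$-free resolution, split as $A=Q1\oplus\bar A$ with $\epsilon(1)=1$ and $\epsilon(\bar A)\subseteq\fn$. Let $M$ be a finitely generated $R$-module with minimal $Q$-free resolution $G$. There are a strictly unital $\ai$-algebra structure $\{m_n\}$ on $A$ and a strictly unital $\ai$-module structure $\{m_n^G\}$ on $G$ for which $A\to R$ and $G\to M$ are strict morphisms; see \cite{Bur18} and \cite[5.1, 5.2]{BCLP25}. We write $\bar m_n$ for the component $\bar A^{\otimes n}\to\bar A$ of $m_n$.

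The $\ai$-algebra $T=kA$ has zero differential, underlying algebra $\Tor^Q(R,k)$, and augmentation ideal $\bar T=k\bar A$. It is quasi-isomorphic to $F$ by \cite[5.4]{BCLP25}. Hence its bar construction $\sB T$ has homology $\Tor^F(k,k)$, whose Hilbert series is denoted $\ps^F_k(t)$. The ideal $\fa=\bar T_0$ of the artinian local ring $T_0=R/\fm R$ is nilpotent.
\end{chunk}

\begin{chunk}\label{c:bar}
Fix a homogeneous basis of $\bar A$, whose elements we call \emph{letters}. The \emph{words} $[a_1|\cdots|a_n]$, of degree $n+\sum|a_i|$, form an $R$-basis of
\[
B=R\otimes\sB A\,,\quad\text{where } \sB A=\sT(\Sigma\bar A)\,.
\]
There are finitely many words of each degree. For a word $u$, let $\rho_u\colon B\to B$ be the $R$-linear map that sends a concatenation $wu$ to $w$, and kills the words not ending in $u$.

Suspending $\bar m_j$ and $m^G_j$ gives maps $b_j\colon(\Sigma\bar A)^{\otimes j}\to\Sigma\bar A$ and $b^G\colon\sB A\otimes G\to G$ of degree $-1$. On $B$ we have the operator
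\[
\partial=\lambda+\sum_{r,j,t}\id^{\otimes r}\otimes b_j\otimes\id^{\otimes t}\,,\quad\text{where }\lambda[a_1|\cdots|a_n]=\pm\epsilon(a_1)[a_2|\cdots|a_n]
\]
with a fixed sign. The \emph{bar resolution} is $B\otimes G$ with the differential
\begin{equation}\label{e:bar}
\partial(p\otimes g)=\partial p\otimes g+\sum_u(-1)^{|p|-|u|}\rho_u(p)\otimes b^G(u\otimes g)\,,
\end{equation}
where $u$ runs over all words, including the empty one. It is an $R$-free resolution of $M$; see \cite[3.13]{Bur15} for surjective $\phi$, and \cite[Section~6]{BCLP25} in general. The operator $\partial$ on $B$ need not square to zero, but $kB$ is the complex $\sB T$.
\end{chunk}

\begin{chunk}\label{c:koszul}
The map $\phi$ is \emph{Koszul} if $F$ is formal and the algebra $T$ is Koszul for some weight grading $T=\bigoplus_wT_{(w)}$ compatible with the homological one. In this case the $\ai$-structure can be chosen with $m_n\otimes k=0$ for $n\neq2$, by \cite[7.1]{BCLP25}, and we always make such a choice. The cycles of $\sB T$ lying in $\sT(\Sigma T_{(1)})$ form the \emph{Priddy coalgebra} $\sC(T)$, and it maps isomorphically onto $\HH(\sB T)$.

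The map is \emph{strictly Koszul} if these choices can be made together with an identification of graded modules $A=\sT(V)/(W)$ lifting the quadratic presentation of $T$, with $V$ free and $W$ a summand of $V\otimes V$, such that
\[
\bar m_1(V)\subseteq V\quad\text{and}\quad\bar m_n\Big(\bigcap_{i+2+j=n}V^{\otimes i}\otimes W\otimes V^{\otimes j}\Big)\subseteq V\quad\text{for }n\geqslant2\,.
\]
The suspensions of these intersections then form a curved dg subcoalgebra $\sC(V,W)$ of $\sB A$ that reduces to $\sC(T)$. The resolution of \cite[7.8]{BCLP25} is the subcomplex $R\otimes\sC(V,W)\otimes G$ of the bar resolution.
\end{chunk}

\begin{chunk}\label{c:dual}
Suppose that $\phi$ is surjective, so that $A_0=Q$. The graded dual $E=(\sB A)^\vee$ is a free associative $Q$-algebra, graded cohomologically, on generators of degree at least $2$. A strictly unital $\ai$-structure on the graded module $A$ amounts to a degree one derivation $\delta$ of $E$ and an element $h\in E^2$ with $\delta h=0$ and $\delta^2=[h,-]$; this is the dual of the curved coalgebra structure on $\sB A$ described in \cite[Section~4]{BCLP25}. Up to signs, $h$ is the differential $A_1\to Q$, and the component of $\delta$ taking generators to words of length $n$ is the transpose of $\bar m_n$.
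\end{chunk}

\section{Universal resolutions}

Here we prove the first two parts of Theorem~\ref{A}. A graded $R$-submodule $N\subseteq B$ is a \emph{right coideal} if $\rho_u(N)\subseteq N$ for all words $u$; it is enough to check this for single letters. It is a \emph{dg right coideal} if also $\partial N\subseteq N$. In that case \eqref{e:bar} shows that $N\otimes G$ is a subcomplex of $B\otimes G$ for every $M$.

\begin{lemma}\label{l:operators}
On each $B_n$, the operators $\partial^2$ and $\rho_a\partial-\partial\rho_a$, for a letter $a$, are $R$-linear combinations of the operators $\rho_u$.
\end{lemma}

\begin{proof}
Let $w$ be a word. The terms of $\rho_a\partial w$ in which the last letter of $w$ is untouched add up to $\partial\rho_aw$. The others come from applying some $b_j$ to a suffix $u$ of $w$. Such a term is $(-1)^{n-|u|}\rho_u(w)$ times the coefficient of $[a]$ in $b_j(u)$. This proves the claim about $\rho_a\partial-\partial\rho_a$.

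For $\partial^2$, use the bar resolution of $M=R$, with $G=A$. Strict unitality gives $\partial(p\otimes1)=\partial p\otimes1+\sum_a\pm\rho_a(p)\otimes a$. Apply \eqref{e:bar} again and take the component in $B\otimes1$. This shows that $\partial^2p$ plus a fixed linear combination of the elements $\rho_u\rho_a(p)$ is zero.
\end{proof}

\subsection*{Admissible sets of words}

\begin{definition}\label{d:admissible}
A set of words $\cL$, with $R$-linear span $L\subseteq B$, is \emph{admissible} if every prefix of a word in $\cL$ belongs to $\cL$, and
\[
kB=kL\oplus\partial(kB)\,.
\]
Given such a set, we define
\[
D=\{\,p\in L\mid\partial p\in L\,\}\,.
\]
\end{definition}

Admissibility depends only on the $\ai$-algebra $T$ and its chosen basis.

\begin{chunk}\label{c:adapted}
Call a totally ordered set of letters \emph{adapted} if, modulo $\fm$, each $\bar m_j(a_1,\dots,a_j)$ is a linear combination of letters smaller than $a_j$.

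Adapted letters exist. Indeed, $m_1$ vanishes on $T$, and for $j\geqslant2$ the degree of $m_j(a_1,\dots,a_j)$ exceeds $|a_j|$ unless $j=2$ and $a_1\in\fa$. So we may lift bases of the $\bar T_i$ compatible with the finite filtrations $\{\fa^r\bar T_i\}_r$. We declare a letter to be smaller if it has higher degree, or has the same degree and lies deeper in the filtration, and we break ties arbitrarily. When $\phi$ is Koszul we instead use a basis of $\bar T$ that is homogeneous for weight, with letters of higher weight being smaller within each degree.

Order the words of a given degree lexicographically \emph{from the right}: compare last letters first, then the preceding ones, and so on. The \emph{leading word} of a nonzero homogeneous element of $kB$ is the largest word occurring in it.
\end{chunk}

\begin{lemma}\label{l:exists}
For adapted letters, the set $\cL$ of words that are not the leading word of a boundary in $kB$ is admissible.
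\end{lemma}

\begin{proof}
The decomposition $kB=kL\oplus\partial(kB)$ is Gaussian elimination. Suppose that $w$ is the leading word of $\partial z$, and let $a$ be a letter. Since the letters are adapted, in $kB$ we have
\[
\partial(z[a])=(\partial z)[a]+(\text{words whose last letter is smaller than }a)\,.
\]
The leading word of this boundary is $w[a]$. Thus the complement of $\cL$ is closed under appending letters, which means that $\cL$ is closed under taking prefixes.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cL$ be admissible. Then $D$ is a dg right coideal and a free direct summand of $B$. Its reduction $kD$ consists of cycles and maps isomorphically onto $\HH(kB)=\Tor^F(k,k)$. For every finitely generated $R$-module $M$, the inclusion
\[
D\otimes G\longrightarrow B\otimes G
\]
is a homotopy equivalence. In particular $D\otimes G$ is an $R$-free resolution of $M$.
\end{theorem}

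\begin{proof}
As $\cL$ is closed under prefixes, $L$ is a right coideal. Let $p\in D$. Then $\rho_ap\in L$, and by Lemma~\ref{l:operators} the element $\partial\rho_ap$ is the sum of $\rho_a\partial p$ and a combination of the $\rho_up$, so it lies in $L$ as well. Hence $\rho_ap\in D$. The same lemma gives $\partial^2p\in L$, so that $\partial p\in D$. Therefore $D$ is a dg right coideal.

By definition $D_n$ is the kernel of the map of finite free $R$-modules
\begin{equation}\label{e:kernel}
L_n\xrightarrow{\ \partial\ }B_{n-1}/L_{n-1}\,.
\end{equation}
Admissibility gives $\partial(kB)=\partial(kL)$, and this subspace maps isomorphically onto $kB/kL$. So \eqref{e:kernel} is surjective modulo $\fn$, and hence split surjective. It follows that $D_n$ is a free summand of $L_n$, and that $kD$ is the kernel of the reduction of \eqref{e:kernel}. Since $kL$ contains no nonzero boundary, that kernel is the space of cycles in $kL$. This space is a complement to the boundaries inside the cycles of $kB$. In particular $kB/kD$ is acyclic.

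The cokernel $(B/D)\otimes G$ of the inclusion is a bounded below complex of finite free $R$-modules. To prove that it is contractible it suffices, by Nakayama's lemma, to prove that its reduction $(kB/kD)\otimes_kkG$ is acyclic. Filter $kG$ by the descending chain of subspaces
\begin{equation}\label{e:filtration}
kG_{>i}\oplus\fa^r\,kG_i\qquad(i,r\geqslant0)\,,
\end{equation}
in which finitely many distinct steps occur for each $i$. Every operator $b^G(u\otimes-)$ takes each step into the next. Indeed, it vanishes for the empty word because $G$ is minimal, it is multiplication by an element of $\fa$ when $|u|=1$, and it raises degree when $|u|\geqslant2$. By \eqref{e:bar} we obtain a filtration of $(kB/kD)\otimes_kkG$ by subcomplexes, finite in each degree, whose subquotients are sums of shifts of $kB/kD$. These are acyclic, which completes the proof.
\end{proof}

We take $C$ in Theorem~\ref{A} to be a graded free $Q$-module with $R\otimes C\cong D$.

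\begin{chunk}\label{c:finite}
The resolution is computed as follows. After permuting columns, the matrix of \eqref{e:kernel} has the form $(\alpha\ \ \beta)$, where $\alpha$ is square and invertible modulo $\fn$. The columns of
\[
\begin{pmatrix}-\alpha^{-1}\beta\\ \id\end{pmatrix}
\]
are a basis of $D_n$, and the differential of $D\otimes G$ is given by \eqref{e:bar}. Thus one needs only linear algebra over $k$, ring operations in $R$, and inverses of units. No syzygies over $R$ are computed.

If $\pd_QR$ and $\pd_QM$ are finite, then $A$ and $G$ have finite rank. For degree reasons $m_n=0$ for $n>\pd_QR+2$, and $m_n^G=0$ for $n>\pd_QM+2$. With $\cL$ as in Lemma~\ref{l:exists}, the finitely many structure constants of $\epsilon$, $\{m_n\}$ and $\{m_n^G\}$ therefore determine the whole resolution, with no further choices.
\end{chunk}

\subsection*{Minimality}

First we note that no smaller coideal would do.

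\begin{proposition}\label{p:optimal}
Let $N$ be a dg right coideal that is a direct summand of $B$. If $N\otimes G\to B\otimes G$ is a quasi-isomorphism for $M=k$, then $\rank_RN_n\geqslant\rank_RD_n$ for all $n$.
\end{proposition}

\begin{proof}
It is enough to show that $Z=kB/kN$ is acyclic. If not, let $n$ be least with $\HH_n(Z)\neq0$. The complex $Z\otimes_kkG$ is acyclic by hypothesis. Its subcomplex $Z\otimes_kkG_{>0}$ has no homology in degrees at most $n$, by the filtration \eqref{e:filtration}. The quotient is $Z$, so $\HH_n(Z)=0$, a contradiction.
\end{proof}

\begin{chunk}\label{c:inert}
Suppose that $\phi$ is surjective. Lescot \cite{Les90} proved that $\ps^R_M\ps^Q_k\preccurlyeq\ps^Q_M\ps^R_k$ coefficientwise, and $M$ is called \emph{inert} when equality holds. The map $\phi$ is \emph{small} if $\Tor^Q(k,k)\to\Tor^R(k,k)$ is injective. In that case $\ps^R_k=\ps^Q_k\ps^F_k$ by \cite[5.3]{Avr78}. Minimal Cohen presentations are small.
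\end{chunk}

\begin{theorem}\label{t:minimal}
Assume that $\phi$ is surjective and $M\neq0$. Then $D\otimes G$ is minimal if and only if $\phi$ is small and $M$ is inert.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} we have $\ps^R_M\preccurlyeq\ps^F_k\ps^Q_M$, with equality exactly when $D\otimes G$ is minimal. If $\phi$ is small and $M$ is inert, equality follows from \ref{c:inert}. Conversely, if equality holds, then
\[
\ps^F_k\ps^Q_M\ps^Q_k=\ps^R_M\ps^Q_k\preccurlyeq\ps^Q_M\ps^R_k\preccurlyeq\ps^Q_M\ps^F_k\ps^Q_k\,,
\]
where the last step is the first inequality applied to $k$. So both inequalities are equalities. Hence $M$ is inert and, as $\ps^Q_M\neq0$, our resolution of $k$ is minimal. For that resolution, $g\mapsto[\,]\otimes g$ is a chain map $G\to D\otimes G$ lifting the identity of $k$, and its reduction is injective. Thus $\phi$ is small.
\end{proof}

\section{The Priddy resolution of a Koszul homomorphism}

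In this section $\phi$ is Koszul, and the images of the letters in $T$ are homogeneous for weight. We identify $kD$, and then give two situations in which the description simplifies.

\begin{theorem}\label{t:koszul}
Let $\cL$ be an admissible set containing all words in letters of weight one; the set in Lemma~\ref{l:exists} has this property. Then $kD=\sC(T)$. If $(A,V,W)$ is a strictly Koszul presentation and the letters of weight one are a basis of $V$, then $D=R\otimes\sC(V,W)$.
\end{theorem}

\begin{proof}
Every word occurring in a boundary of $kB$ has a letter of weight at least two, which justifies the claim about Lemma~\ref{l:exists}. The space $kD$ consists of all cycles in $kL$, so it contains $\sC(T)$. Both map isomorphically onto $\HH(kB)$, so they are equal. In the strict case, $R\otimes\sC(V,W)$ lies in $L$ and is stable under $\partial$, so it is contained in $D$. It surjects onto $kD$, and Nakayama's lemma gives equality.
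\end{proof}

\begin{chunk}\label{c:pbw}
Suppose that $T$ has a \emph{PBW basis}, or equivalently a quadratic Gr\"obner basis as an associative algebra. That is, there are an ordered homogeneous basis $\{v_i\}$ of $T_{(1)}$ and a set of \emph{good} pairs with two properties. The monomials in which all adjacent pairs are good form a basis of $T$, and the product of any other pair is a combination of products of lexicographically smaller good pairs.

Take as letters lifts of the basis monomials of positive weight. A word is then a string of the $v_i$ with a bar at every junction that is not good, and at some of the good junctions.
\end{chunk}

\begin{proposition}\label{p:pbw}
In the setting of \ref{c:pbw}, the words in which the first good junction, if there is one, carries a bar form an admissible set.
\end{proposition}

\begin{proof}
We adapt Priddy's argument \cite[Section~5]{Pri70}. The set is clearly closed under prefixes. Divide the words into three classes: $\mathcal N$, those with no good junction; $\mathcal G$, those whose first good junction carries a bar; and $\mathcal F$, the rest. Erasing the bar at the first good junction is a bijection $\mathcal G_{n+1}\to\mathcal F_n$.

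The differential of $kB$ erases one bar in all possible ways. At a good junction this leaves the string unchanged, and at any other junction it produces lexicographically smaller strings. Erasing a bar at a good junction other than the first keeps a word in $\mathcal G$. Therefore the map $k\mathcal G_{n+1}\to kB_n/kL_n=k\mathcal F_n$ induced by $\partial$ is triangular, with diagonal entries $\pm1$.

It follows that $kB=kL+\partial(kB)$, and that the differentials leaving and entering $kB_n$ have ranks at least $|\mathcal G_n|$ and $|\mathcal F_n|$. On the other hand $\dim\HH_n(kB)=|\mathcal N_n|$, by Priddy's theorem on dual PBW bases. Since $\dim kB_n=|\mathcal N_n|+|\mathcal G_n|+|\mathcal F_n|$, both bounds on the ranks are attained, and the sum is direct.
\end{proof}

We do not know whether every Koszul homomorphism of finite projective dimension has an admissible set given by a rule of this kind. When $T$ is short, a coalgebra is available even without strictness.

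\begin{proposition}\label{p:cube}
If $\phi$ is surjective and Koszul with $T_{(3)}=0$, then there is a curved dg subcoalgebra $C\subseteq\sB A$ that is a $Q$-module summand, with $kC=\sC(T)$. The induced map $\Omega C\to R$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Use the notation of \ref{c:dual}, and let $x_i$ and $y_j$ be the generators of $E$ dual to the letters of weight one and two. The ideal $J=(y_j,\delta y_j)$ is stable under $\delta$, because $\delta^2y_j=[h,y_j]$. We have $E'=E/J=Q\langle x_i\rangle/(r_j)$, where $r_j$ is the image of $\delta y_j$. Modulo $\fm$, the $r_j$ are a basis for the relations of the quadratic dual $T^!$, so $kE'=T^!$. The presentation of $E'$ yields an exact sequence
\[
\textstyle\bigoplus_jE'\otimes r_j\longrightarrow\bigoplus_iE'\otimes x_i\longrightarrow E'^{>0}\longrightarrow0\,.
\]
The first map reduces to the second differential in the Koszul resolution of $k$ over $T^!$, which is injective since $T_{(3)}=0$. If $E'$ is free over $Q$ in degrees less than $n$, then in degree $n$ this is a map of finite free modules with injective reduction, so its cokernel $E'^n$ is free. By induction $E'$ is free, and we take $C=E'^\vee$. The map $\Omega C\to\Omega\sB A$ is a quasi-isomorphism modulo $\fm$ by \cite[3.4.6]{LV12}, and hence a quasi-isomorphism. So is $\Omega\sB A\to R$, by \cite[Section~6]{BCLP25}.
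\end{proof}

\section{Cyclic $\ai$-algebras in arbitrary characteristic}\label{s:cyclic}

In this section $\phi$ is surjective and Gorenstein of projective dimension $d$. This means that $d=\pd_QR$ is finite, and that $\Ext^i_Q(R,Q)$ is isomorphic to $R$ for $i=d$ and zero otherwise. Then $T$ is a Poincar\'e duality algebra with socle $T_d$; see \cite{AG71} and \cite[Section~5]{BCLP25}. We identify $A_d$ with $Q$.

An $\ai$-structure on $A$ is \emph{cyclic} for a perfect pairing $A\otimes A\to\Sigma^dQ$ if, for all $n\geqslant1$,
\begin{equation}\label{e:cyclic}
\langle m_n(a_1,\dots,a_n),a_{n+1}\rangle=(-1)^{n+|a_1|(|a_2|+\cdots+|a_{n+1}|)}\langle m_n(a_2,\dots,a_{n+1}),a_1\rangle\,.
\end{equation}

\begin{theorem}\label{t:cyclic}
The resolution $A$ has a strictly unital $\ai$-structure, making $A\to R$ a strict morphism, such that:
\begin{enumerate}
\item the component of $m_n$ in $A_d$ is zero for all $n\geqslant3$;
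\item the component $\langle-,-\rangle$ of $m_2$ in $A_d$ is a graded symmetric perfect pairing;
\item the structure is cyclic for this pairing.
\end{enumerate}
\end{theorem}

The proof uses a normal form for sums of commutators. For a graded algebra $S$, let $[S,S]$ be the $Q$-span of the elements $[u,v]=uv-(-1)^{|u||v|}vu$. An automorphism of a graded free algebra is \emph{unipotent} if it is the identity modulo decomposables.

\begin{lemma}\label{l:darboux}
Let $S=Q\langle x_1,\dots,x_r\rangle$ be free on generators of positive degree, and let $\omega\in[S,S]$ be homogeneous. Assume that its component of word length two is $\omega_2=\sum g_{ij}x_ix_j$ with $(g_{ij})$ invertible. Then some unipotent automorphism of $S$ takes $\omega$ to $\omega_2$.
\end{lemma}

\begin{proof}
The module $[S,S]$ is graded by word length, and is zero in lengths less than two. In particular $\omega_2\in[S,S]$, so $g_{ji}=-(-1)^{|x_i||x_j|}g_{ij}$. The identity
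\[
[u,vw]=[uv,w]+(-1)^{|w|(|u|+|v|)}[wu,v]
\]
shows that $[S,S]$ is spanned by the commutators $[u,x_j]$.

Let $\omega_n$ be the shortest nonzero component of $\omega-\omega_2$, so that $n\geqslant3$. Write $\omega_n=\sum_j[p_j,x_j]$, with $p_j$ of length $n-1$ and degree $|\omega|-|x_j|$. Solve $\sum_ig_{ij}q_i=-p_j$ for elements $q_i$ of length $n-1$ and degree $|x_i|$. The substitution $x_i\mapsto x_i+q_i$ is a unipotent automorphism. Modulo words of length greater than $n$, it changes $\omega$ by
\[
\sum_{i,j}g_{ij}(q_ix_j+x_iq_j)=\sum_{i,j}g_{ij}[q_i,x_j]=-\omega_n\,.
\]
Automorphisms preserve $[S,S]$, so we may repeat this step. The process stops because words of degree $|\omega|$ have bounded length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cyclic}]
If $d\leqslant1$ then $A$ is a Koszul complex and its usual product works, so assume $d\geqslant2$. Start from any structure as in \ref{c:ai}. The algebra $E$ of \ref{c:dual} is free on generators $x_1,\dots,x_r$ dual to $V=A_1\oplus\dots\oplus A_{d-1}$, and one generator $y$ of degree $d+1$ dual to $A_d$. Condition (1) says that $\delta y$ is quadratic.

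Let $X\to R$ be a Tate resolution, obtained from $Q$ by adjoining exterior variables in odd degrees and divided power variables in positive even degrees \cite[Section~6]{Avr98}. It is a graded-commutative dg algebra with a basis of monomials. A monomial $b\neq1$ has $b^2=0$ if it involves an exterior variable, and $b^2\in2X$ in any case, since $\binom{2i}{i}$ is even for $i\geqslant1$.

By \cite[5.3]{BCLP25}, the map $A\to R$ lifts to a strictly unital $\ai$-morphism $f\colon A\to X$. Suspend the maps $f_n$ and view them together as an element
\[
\tau=\sum_{b\neq1}u_b\otimes b\,,\qquad u_b\in E^{|b|+1}\,,
\]
of $\prod_{i\geqslant1}E^{i+1}\otimes X_i$, where $b$ runs over the monomials. The identities defining a morphism become the Maurer--Cartan equation
\begin{equation}\label{e:mc}
(\delta\otimes\id)\tau+(\id\otimes\partial)\tau+\tau^2=\pm h\otimes1\,.
\end{equation}
A unipotent automorphism $\theta$ of $E$ replaces $(\delta,h,\tau)$ by $(\theta\delta\theta^{-1},h,(\theta\otimes\id)\tau)$. This gives a new strictly unital $\ai$-structure on $A$ and a new morphism to $X$, with the same $m_1$ and $f_1$. The map $A\to R$ remains strict, because $A_0=Q$.

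Since $A$ is minimal, the comparison map $f_1\colon A\to X$ has a left inverse that is a chain map. Let $\int\colon X\to Q$ be the component of that inverse in $A_d$. It vanishes on boundaries, as $A_{d+1}=0$. The element $(\id\otimes\int)\tau\in E^{d+1}$ has linear part $\pm y$. After a unipotent automorphism we may assume that it equals $\pm y$; in other words, $\int f_n=0$ for $n\geqslant2$. Applying $\id\otimes\int$ to \eqref{e:mc} now gives
\[
\textstyle\delta y=\pm(\id\otimes\int)(\tau^2)\,.
\]

We claim that $\delta y\in[E,E]$. Set $\tau_b=u_b\otimes b$, an element of odd total degree. Graded commutativity of $X$ gives
\[
\tau_b\tau_{b'}+\tau_{b'}\tau_b=\pm[u_b,u_{b'}]\otimes bb'\,.
\]
It remains to consider $\tau_b^2=\pm u_b^2\otimes b^2$, which is zero for $b$ of odd degree. If $b$ has even degree, then $u_b$ has odd degree and $b^2=2z$ for some $z\in X$. Hence $\tau_b^2=\pm[u_b,u_b]\otimes z$. This proves the claim.

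The element $\delta y$ has degree $d+2$, so it does not involve $y$, and it is a sum of commutators in $S=Q\langle x_1,\dots,x_r\rangle$. Applying $\int$ to the second identity for the morphism $f$, and using $\int f_2=0$, we find that the component of $m_2$ in $A_d$ is
\[
\textstyle\langle a,a'\rangle=\int f_1(a)f_1(a')\,.
\]
This pairing is graded symmetric. It reduces to the Poincar\'e pairing of $T$, so it is perfect on $A$ and on $V$. Up to signs, its restriction to $V$ is the quadratic part of $\delta y$. By Lemma~\ref{l:darboux}, a unipotent automorphism of $S$, extended to $E$ by fixing $y$, makes $\delta y$ quadratic without changing the quadratic part. This establishes (1) and (2).

For (3), take the component in $A_d$ of the $(n+1)$st Stasheff identity. By (1), and since $A_{d+1}=0$, only the two terms with outer operation $m_2$ survive. They give
\[
(-1)^n\langle m_n(a_1,\dots,a_n),a_{n+1}\rangle=(-1)^{n|a_1|}\langle a_1,m_n(a_2,\dots,a_{n+1})\rangle\,.
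\]
Graded symmetry turns this into \eqref{e:cyclic}.
\end{proof}

\subsection*{Almost Golod Gorenstein rings}

An artinian local ring is \emph{almost Golod} if its quotient by the socle is Golod. A Cohen--Macaulay local ring is almost Golod if its quotient by a maximal regular sequence, forming part of a minimal generating set of the maximal ideal, is so.

\begin{chunk}\label{c:agg}
We use the following result, the last theorem of \cite[Section~8]{BCLP25}. Let $Q\to R$ be a minimal Cohen presentation of an almost Golod Gorenstein ring of codimension $d\geqslant2$, with no restriction on the parity of $d$ or on the characteristic. If $A$ has a strictly unital cyclic $\ai$-structure, then
\[
V=A_1\oplus\dots\oplus A_{d-1}\quad\text{and}\quad W=\ker\big(\langle-,-\rangle\colon V\otimes V\to\Sigma^dQ\big)
\]
define a strictly Koszul presentation.
\end{chunk}

\begin{corollary}\label{c:B}
Every minimal Cohen presentation of an almost Golod Gorenstein ring is strictly Koszul. The same holds for compressed artinian Gorenstein rings of socle degree not $3$.
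\end{corollary}

\begin{proof}
In codimension at most one the presentation is a complete intersection map, which is strictly Koszul by \cite{BCLP25}. Otherwise the first assertion follows from Theorem~\ref{t:cyclic} and \ref{c:agg}. Now let $R$ be compressed artinian Gorenstein, of embedding dimension at least two and socle degree $s\neq3$. If $s=2$, its quotient by the socle is $R/\fn^2$, which is Golod. If $s\geqslant4$, that quotient is Golod by \cite[6.3]{RS14}.
\end{proof}

This completes the proof of Theorem~\ref{B}.

\begin{remark}
Socle degree three must be excluded. B{\o}gvad \cite{Bog83} found compressed Gorenstein rings of socle degree three whose Poincar\'e series is irrational (see \cite{RS14}), whereas a ring with a Koszul minimal Cohen presentation has rational Poincar\'e series \cite[Section~2]{BCLP25}. Theorem~\ref{A} still applies to these rings.
\end{remark}

\section{Examples of Koszul homomorphisms that are not strictly Koszul}\label{s:examples}

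We end by proving Theorem~\ref{C}. Let $\phi\colon Q\to R$ be the map defined there. It is a minimal Cohen presentation of an artinian ring, with $\pd_QR=c$. The smallest case is
\[
R=k[\![x,y,z]\!]/(x^2,\,y^2,\,xyz,\,xz^2,\,yz^2,\,z^3)\,.
\]

\begin{lemma}\label{l:example}
The map $\phi$ is Koszul. There is an isomorphism $T\cong\Lambda\ltimes U$, where $\Lambda$ is the exterior algebra on classes $e_1,\dots,e_{c-1}$ of degree one, and $U$ is a graded vector space annihilated by the $e_i$.
\end{lemma}

\begin{proof}
Set $S=k[x_1,\dots,x_c]/(x_1^2,\dots,x_{c-1}^2)$, so that $R=S/S_{\geqslant c}$. The dg $k$-algebra $F$ is quasi-isomorphic to the Koszul complex $K^R=R\langle\xi_1,\dots,\xi_c\rangle$, with $\partial\xi_i=x_i$. Grade $K^S$ and $K^R$ by the polynomial degree of the coefficients, which the differential raises by one.

As $S$ is a complete intersection, the cycles $e_i=x_i\xi_i$ for $i<c$ generate an exterior algebra $\Lambda$ mapping isomorphically onto $\HH(K^S)$. It lies in coefficient degrees at most $c-1$. The map $K^S\to K^R$ is bijective in those degrees. On homology it is therefore bijective in coefficient degrees at most $c-2$, and injective in coefficient degree $c-1$.

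Hence there is a graded space $U$ of cycles, with coefficients in $R_{c-1}$, such that $\Lambda\oplus U$ maps isomorphically onto $\HH(K^R)$. Since $R_{\geqslant c}=0$, we have $e_iU=0=U^2$ in $K^R$. So $\Lambda\oplus U$ is a subalgebra with zero differential, and $K^R$ is formal. Give weight one to $U$ and to the $e_i$. Then $\Lambda\ltimes U$ has a PBW basis whose good pairs are the $(e_i,e_j)$ with $i<j$, so it is Koszul \cite{Pri70}.
\end{proof}

Both obstructions come from the following observation.

\begin{lemma}\label{l:obstruction}
If $Y$ is a $Q$-free resolution of $R$, then every chain map $Y\to\Sigma^{c-1}Q$ induces zero on $\HH_{c-1}(kY)$.
\end{lemma}

\begin{proof}
Since $R$ has finite length and $Q$ has depth $c$, we have $\Ext^{c-1}_Q(R,Q)=0$. So the map is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) The map is Koszul by Lemma~\ref{l:example}. Suppose that $(A,V,W)$ is a strictly Koszul presentation, for any weight grading. Then $kV$ is a graded complement to $\bar T^2=\Lambda_{\geqslant2}$ in $\bar T$. The space $\Lambda_{\geqslant2}$ is zero in degree $c$, and it is nonzero in degree $c-1$ because $c\geqslant3$. Hence $V_c=A_c$, while $V_{c-1}$ is a proper direct summand of $A_{c-1}$.

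Choose a surjection $A_{c-1}\to Q$ that kills $V_{c-1}$. Strictness gives $m_1(A_c)\subseteq V_{c-1}$, so this surjection is a chain map $A\to\Sigma^{c-1}Q$. It is nonzero on $\HH_{c-1}(kA)=kA_{c-1}$, contradicting Lemma~\ref{l:obstruction}.

(2) Suppose that $C$ exists, and set $Y=\Omega C$. This is the tensor algebra on $\Sigma^{-1}C_{>0}$. Its differential has three components, coming from the curvature, the coderivation and the coproduct of $C$, and they change word length by $-1$, $0$ and $1$ respectively.

By \ref{c:inert}, $C$ has the same Hilbert series as $\HH(\sB T)=\sC(T)$. In particular $C_1=0$. So $Y$ is a resolution of $R$ by finite free modules with $Y_0=Q$, and the curvature takes values in $\ker\phi\subseteq\fm$. Thus $kC$ is a dg coalgebra and $kY=\Omega(kC)$.

Let $K^Q$ be the Koszul complex on $x_1,\dots,x_c$. There are quasi-isomorphisms of augmented dg $k$-algebras
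\[
kY\longleftarrow Y\otimes K^Q\longrightarrow K^R\longleftarrow T\,.
\]
The natural map $kC\to\sB\Omega(kC)$ is a quasi-isomorphism \cite[Section~2.3]{LV12}, so $\HH(kC)\cong\sC(T)$ as graded coalgebras. Comparing Hilbert series shows that $kC$ has zero differential. Therefore $kY\cong\Omega\sC(T)$. By Koszul duality \cite[3.4.6]{LV12}, we have $\HH(kY)\cong T$, with word length corresponding to the weight grading of Lemma~\ref{l:example}.

For a word of $Y$, let $\nu$ be the sum of its homological degree and its length. The differential of $Y$ does not increase $\nu$, and that of $kY$ preserves it. So the words with $\nu\leqslant c+1$ span a subcomplex of $Y$. The quotient $Y'$ is a complex of finite free modules, and $\HH(kY)\to\HH(kY')$ is the projection of $T$ onto
\[
\bigoplus_{i+w>c+1}T_{i,(w)}\,.
\]
This space vanishes in degrees $i\geqslant c$, because $T_c=U_c$ has weight one and $T_{>c}=0$. In degree $c-1$ it contains $e_1\cdots e_{c-1}$, because $2c-2>c+1$ for $c\geqslant4$.

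It follows that $Y'$ is homotopy equivalent to a minimal complex whose top nonzero term is in degree $c-1$. A coordinate function on that term gives a chain map $Y'\to\Sigma^{c-1}Q$ that is nonzero on $\HH_{c-1}(kY')$. Its composite with $Y\to Y'$ contradicts Lemma~\ref{l:obstruction}.
\end{proof}

\begin{remark}\label{r:sharp}
Neither bound in Theorem~\ref{C} can be lowered by using other rings. A minimal Cohen presentation of a ring of codepth at most two is complete intersection or Golod, and so is strictly Koszul \cite{BCLP25}. In codepth three, the classification in \cite{AKM88} shows that either the ring is a complete intersection or $\bar T^3=0$. By Proposition~\ref{p:cube}, every Koszul minimal Cohen presentation in codepth three therefore has a coalgebra with the properties in Theorem~\ref{C}(2).
\end{remark}

\begin{remark}
The algebras in Lemma~\ref{l:example} have PBW bases. So although no coalgebra of the expected size exists for $c\geqslant4$, Proposition~\ref{p:pbw} and Theorem~\ref{t:main} give closed descriptions of universal resolutions over these rings. They are minimal for all inert modules, and in particular for the residue field.
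\end{remark}

\end{document}
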